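\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bN}{\mathbf N}

\begin{document}
\title{Classification of covariant differential and bi-differential operators on matrix space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The differential operators on $V\times V$ and the bi-differential operators from $V\times V$ to $V$ which are covariant for the scalar degenerate principal series are classified for all values of the parameters. Here $V$ is $\Mat(m,\mathbb R)$ or, more generally, a simple Jordan algebra. On matrix space the source operator is shown to be Cayley's $\Omega$-process, and the target of the bi-differential operators may be any irreducible homogeneous vector bundle.
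\bigskip

\centerline{\bf R\'esum\'e}
\smallskip

Les op\'erateurs diff\'erentiels et bi-diff\'erentiels covariants pour la s\'erie principale d\'eg\'en\'er\'ee scalaire d'une alg\`ebre de Jordan simple sont classifi\'es pour toutes les valeurs des param\`etres. Sur l'espace des matrices, l'op\'erateur source s'identifie au proc\'ed\'e $\Omega$, et le cas des op\'erateurs bi-diff\'erentiels \`a valeurs vectorielles est aussi r\'esolu.
\end{abstract}

\section*{Introduction}

Let $G=SL(2m,\mathbb R)$ act on $V=\Mat(m,\mathbb R)$ by $x\mapsto(ax+b)(cx+d)^{-1}$. Twisting by $\det(cx+d)^{-\lambda}$ gives the degenerate principal series $\pi_\lambda$. The main theorem of Clerc \cite[Theorem 4.1]{c1} provides a differential operator $D_{\lambda,\mu}$ on $V\times V$, now called the \emph{source operator}, which intertwines $\pi_\lambda\otimes\pi_\mu$ and $\pi_{\lambda+1}\otimes\pi_{\mu+1}$. If $\res$ denotes restriction to the diagonal, then
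\[
B_{\lambda,\mu;k}=\res\circ D_{\lambda+k-1,\mu+k-1}\circ\dots\circ D_{\lambda,\mu}
\]
intertwines $\pi_\lambda\otimes\pi_\mu$ and $\pi_{\lambda+\mu+2k}$. The last section of \cite{c1} asks for the dimensions of the corresponding spaces of covariant operators, and whether the construction agrees with the $\Omega$-process when $m\geq2$. We answer these questions with no restriction on the parameters.

Theorem \ref{thmD} describes all covariant differential operators from $\pi_\lambda\otimes\pi_\mu$ to $\pi_{\lambda'}\otimes\pi_{\mu'}$. They exist exactly when $\lambda'-\lambda$ and $\mu'-\mu$ are integers of the same parity. They then form a free module of rank one over the algebra of invariant operators, and the order of the generator is explicit. In particular $D_{\lambda,\mu}$ is unique in its order for \emph{every} $(\lambda,\mu)$, and it coincides with the $\Omega$-process (Theorem \ref{thmOmega}).

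Theorem \ref{thmB} describes all covariant bi-differential operators from $\pi_\lambda\otimes\pi_\mu$ to $\pi_\nu$. They exist only for $\nu=\lambda+\mu+2k$, $k\in\mathbb N=\{0,1,\dots\}$. Their space has dimension $N+1$, where $N=0$ unless $\lambda,\mu\in\mathbb Z$, in which case $N$ is the positive part of
\[
\min\big(m,\ k,\ m-\lambda,\ m-\mu,\ \lambda+k,\ \mu+k,\ \lambda+\mu+2k-m,\ 2m-\lambda-\mu-k\big).
\]
The number $N$ is the order of vanishing of the family $B_{\lambda,\mu;k}$, and the derivatives of order $N$ of this family form a basis. Theorems \ref{thmD} and \ref{thmB} are proved for all real forms of all simple complex Jordan algebras.

Theorem \ref{thmV} removes, on matrix space, the assumption that the target is a line bundle. It gives the dimension for every irreducible homogeneous vector bundle and every $(\lambda,\mu)$. Equivalently, it counts the singular vectors of each type in a tensor product of two scalar generalized Verma modules.

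The construction of \cite{c1} was extended to simple real Jordan algebras by Ben Sa\"id, Clerc and Koufany \cite{bck}, and a Rodrigues formula for the symbols is given in \cite{c3}. For generic parameters, uniqueness of the bi-differential operators and series formulas for them go back to Ovsienko and Redou \cite{or} and to Peng and Zhang \cite{pz}. At singular parameters, Kobayashi and Pevzner \cite[Section 9]{kp2} settled the case $m=1$ and found multiplicity two. The conformal sphere, of rank two, is treated in \cite{c2} and \cite{cly}. The closest work in arbitrary rank is that of Nakahama \cite[Section 8]{n}. By degenerating the generic family he obtains \emph{lower bounds} for the dimension, also for certain vector-valued targets. The idea that the extra operators come from such degenerations is due to these authors. To our knowledge the exact dimensions in higher rank, and the classification on $V\times V$, are new. Section 5 uses Daugherty's two-boundary Hecke algebra \cite{d}.

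\bigskip
\centerline{\bf Contents of the paper}
\medskip

{\bf 1.} The degenerate principal series of a Jordan algebra

{\bf 2.} Some identities for polynomials and differential operators on $V$

{\bf 3.} Covariant operators on $V\times V$ and the $\Omega$-process

{\bf 4.} The family $B_{\lambda,\mu;k}$ and its derivatives

{\bf 5.} Vector-valued operators on matrix space

{\bf 6.} Special cases and some open problems

\section{The degenerate principal series of a Jordan algebra}

Let $V$ be a real Jordan algebra whose complexification $\mathbb V$ is simple (see \cite{fk}). Let $n$ be its dimension, $r$ its rank and $d$ the Peirce multiplicity of $\mathbb V$, with $d=2$ if $r=1$. Put $\theta=d/2$, so that $n/r=1+(r-1)\theta$. For matrix space, $r=n/r=m$ and $\theta=1$. The form $(x,y)=\tr(xy)$ is used to attach a differential operator $p(\partial)$ to a polynomial $p$. Write $\ell_w(x)=(x,w)$, and let $P$ be the quadratic representation.

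The complex conformal Lie algebra $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ consists of vector fields: the constant ones, the linear ones from the structure algebra, and the fields $P(x)w$ for $w\in\mathbb V$. It acts on functions by
\[
\pi_\lambda(X)=X+\frac{r\lambda}{2n}\operatorname{div}X .
\]
The field $P(x)w$ acts by $K^\lambda_w=\partial_{P(x)w}+\lambda\ell_w$.

All operators below have finite order and smooth coefficients, and covariance refers to $\fg$. For $G=SL(2m,\mathbb R)$ the representations also carry signs $\epsilon,\eta$. Once the multipliers are cancelled, covariance under $g\in G$ is a rational identity in $g$. It is therefore equivalent to $\fg$-covariance, provided the target has the signs $(-1)^{\lambda'-\lambda}\epsilon$, $(-1)^{\mu'-\mu}\eta$ on $V\times V$, or the sign $\epsilon\eta$ on $V$.

Let $W$ be a finite-dimensional irreducible $\fg_0$-module, on which $\fg_1$ acts by zero. Let $\pi_W$ be the induced action on $W$-valued functions. Thus $\fg_{-1}$ acts by derivatives, and evaluation at $0$ commutes with $\fg_0+\fg_1$. We write $\mathbb C_\nu$ for the character which induces $\pi_\nu$. Let $\cP$ be the algebra of polynomials on $\mathbb V$, and put
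\[
\mathcal Q=(\cP\otimes\cP)\Big/\sum_w(K^\lambda_w\otimes1+1\otimes K^\mu_w)(\cP\otimes\cP).
\]
The following duality is standard (see \cite{kp1}).

\begin{lemma}\label{dual}
Sending $B$ to the map $f\mapsto Bf(0)$ identifies the bi-differential operators covariant for $(\pi_\lambda\otimes\pi_\mu,\pi_W)$ with $\Hom_{\fg_0}(\mathcal Q,W)$. The analogous statement holds for operators on a single factor.
\end{lemma}

\begin{proof}
Covariance under $\fg_{-1}$ means that $B$ has constant coefficients. For such $B$, the operator $C_X=B\circ(\pi_\lambda\otimes\pi_\mu)(X)-\pi_W(X)\circ B$ has polynomial coefficients, and its commutator with $\partial_w$ is $C_{[\partial_w,X]}$. Hence all the $C_X$ vanish as soon as they all vanish at $0$. This is the stated condition. Finally, the Euler field shows that an element of $\Hom_{\fg_0}(\mathcal Q,W)$ lives in a single degree, so it does come from an operator.
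\end{proof}

\section{Some identities for polynomials and differential operators on $V$}

Partitions $\kappa$ are identified with their diagrams. The \emph{content} of the box $\square=(i,j)$ is $c(\square)=j-1-\theta(i-1)$, and $(\lambda)_\kappa=\prod_{\square\in\kappa}(\lambda+c(\square))$. Fix a Jordan frame $e_1,\dots,e_r$ with principal minors $\Delta_1,\dots,\Delta_r=\det$. We use three known facts.
\smallskip

(A) $\cP=\bigoplus\cP_\kappa$, summed over the partitions with at most $r$ rows. The $\cP_\kappa$ are irreducible and inequivalent under $\fg_0$, with extreme vectors $\Delta_\kappa=\prod\Delta_i^{\kappa_i-\kappa_{i+1}}$ \cite[Theorem XI.2.4]{fk}. Comparing extreme weights, $\cP_\kappa\otimes\cP_{\kappa'}$ has a one-dimensional quotient if and only if $\kappa_i+\kappa'_{r+1-i}$ is a constant $k$. This quotient is unique and transforms like $\det^k$.

(B) $\cP_{(1)}\cP_\kappa=\bigoplus_\square\cP_{\kappa+\square}$, summed over all boxes which can be added to $\kappa$ within $r$ rows (Pieri rule, \cite{u}, \cite{z}).

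(C) If $\Lambda$ acts on $\cP_\kappa$ by $(\lambda)_\kappa$, then $\Lambda e^{\ell_w}=\big(\det x\,\det(x^{-1}-w)\big)^{-\lambda}$ as power series in $x$ \cite[Theorem 3.8]{fk0}.
\smallskip

Write $f_\kappa$ for the component of $f$ in $\cP_\kappa$. The next formula is a well-known consequence of these facts.

\begin{proposition}\label{K}
For $f\in\cP_\kappa$,
\[
K^\lambda_wf=\sum_\square\big(\lambda+c(\square)\big)(\ell_wf)_{\kappa+\square}.
\]
\end{proposition}

\begin{proof}
The flow of $P(x)w$ is $x\mapsto(x^{-1}-tw)^{-1}$. Integrating $\lambda\ell_w$ along it shows that $\exp(K^\lambda_w)1$ is the right-hand side of (C). So $(K_w^\lambda)^j1=\Lambda\ell_w^j$. As the $K^\lambda_w$ commute, polarization gives $K^\lambda_w\Lambda f=\Lambda(\ell_wf)$. By (B) this is the formula when $\Lambda$ is invertible. The general case follows by continuity.
\end{proof}

The only removable box of the rectangle $(j^r)$ has content $j-n/r$. With Lemma \ref{dual} we recover the classical identity
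\begin{equation}\label{bol}
\det(\partial)^j\circ\pi_{n/r-j}(X)=\pi_{n/r+j}(X)\circ\det(\partial)^j .
\end{equation}

Let $\mathcal W_{\lambda,\lambda'}$ be the space of differential operators on $V$ with polynomial coefficients, with the action $X\cdot A=\pi_{\lambda'}(X)A-A\pi_\lambda(X)$. Choose a Borel subalgebra containing $\fg_{-1}$ for which the $\Delta_\kappa(\partial)$ are highest weight vectors. Let $\psi_i$ be the root of $\partial_{e_i}$. These roots are strongly orthogonal, and $\psi_r$ is the only simple root which is not a root of $\fg_0$.

For $\bN=(N_1\ge\dots\ge N_r\ge0)$, let $M_\bN$ be the irreducible $\fg$-module with highest weight $\frac12\sum N_i\psi_i$. When it is finite-dimensional it is self-dual, because the product of the reflections in the $\psi_i$ changes the sign of this weight. For $\lambda'-\lambda\in\mathbb Z$ define
\[
\delta(\lambda,\lambda')=
\begin{cases}
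|\lambda+\lambda'-2n/r|&\text{if $n/r-\lambda$ and $\lambda'-n/r$ are positive integers,}\\
|\lambda'-\lambda|&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{finite}
Let $a=\lambda'-\lambda$. If $a\notin\mathbb Z$, then $\mathcal W_{\lambda,\lambda'}$ has no nonzero finite-dimensional submodule. If $a\in\mathbb Z$, the sum of its finite-dimensional submodules is
\[
\bigoplus M_\bN,\qquad N_i\equiv a\!\!\pmod 2,\quad N_r\ge\delta(\lambda,\lambda').
\]
The nonzero operators in $M_\bN$ have order $\frac12\sum(N_i+a)$.
\end{proposition}

\begin{proof}
The operators killed by $\fg_{-1}$ are those with constant coefficients. By (A), the highest weight vectors are therefore the multiples of the $A=\Delta_\kappa(\partial)$, and the weight of $A$ is $\frac12\sum(2\kappa_i-a)\psi_i$. Since $\fg_0$ acts locally finitely, $A$ generates a finite-dimensional module if and only if it is killed by a power of $K=P(x)e_r$. Put $j=\kappa_r$ and $N=2j-a$. By $\mathfrak{sl}_2$-theory, the condition is that $N\in\mathbb N$ and $K^{N+1}\cdot A=0$.

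Put $t=\ell_{e_r}$, $\mathbf d=\det(\partial)$, $\mathbf d'=\Delta_{r-1}(\partial)$ (with $\Delta_0=1$) and $\alpha=n/r-\lambda$. Let $C$ be any polynomial in $\Delta_1(\partial),\dots,\Delta_{r-1}(\partial)$. It only involves derivatives along the Peirce space $\mathbb V(e_r,0)$, so it commutes with $t$ and with $K^\lambda_{e_r}$. Also $[K,t]=t^2$ and $[\mathbf d,t]=\mathbf d'$. Write
\[
K^{\lambda}_{e_r}=K^{n/r-j}_{e_r}+(j-\alpha)t,\qquad K^{\lambda'}_{e_r}=K^{n/r+j}_{e_r}+(a-\alpha-j)t .
\]
Then \eqref{bol} gives, for all $i,j\in\mathbb N$,
\[
K\cdot(t^i\mathbf d^jC)=(i+a-2j)\,t^{i+1}\mathbf d^jC-j(j-\alpha)\,t^i\mathbf d^{j-1}\mathbf d'C .
\]
For $N\in\mathbb N$, the vector $K^{N+1}\cdot A$ is killed by $\partial_{e_r}$, so only its term without $t$ survives. The coefficient of that term is
\[
\pm\prod_{s=0}^N(j-s)(j-s-\alpha).
\]
It vanishes if and only if $N\ge a$, or $\alpha\in\mathbb Z$ and $N\ge|2\alpha-a|$. Together with $N\geq0$ and $j\ge0$, that is $N\ge-a$, this says $N\ge\delta(\lambda,\lambda')$. The last assertion holds because the filtration by order is $\fg$-stable.
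\end{proof}

\section{Covariant operators on $V\times V$ and the $\Omega$-process}

Let $\mathcal D(\lambda,\mu;\lambda',\mu')$ be the space of differential operators on $V\times V$ which are covariant for $(\pi_\lambda\otimes\pi_\mu,\pi_{\lambda'}\otimes\pi_{\mu'})$. Put $a=\lambda'-\lambda$ and $b=\mu'-\mu$.

\begin{theorem}\label{thmD}
The space $\mathcal D(\lambda,\mu;\lambda',\mu')$ is nonzero if and only if $a$ and $b$ are integers of the same parity. In that case let $\delta=\max\big(\delta(\lambda,\lambda'),\delta(\mu,\mu')\big)$.
\smallskip

$i)$ It has a basis $D_\bN$ indexed by the integers $N_1\ge\dots\ge N_r\ge\delta$ with $N_i\equiv a \pmod 2$. The order of $D_\bN$ is $\sum N_i+r(a+b)/2$, and the order of a linear combination is the largest order of its terms.
\smallskip

$ii)$ Up to a scalar there is a unique operator $D_{\min}$ of least order, namely $r\big(\delta+(a+b)/2\big)$. Every covariant operator is uniquely of the form $D_{\min}\circ Z$ with $Z\in\mathcal D(\lambda,\mu;\lambda,\mu)$.
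\smallskip

$iii)$ $D_{\min}$ is a product of $\delta$ operators of least order with shifts $(\pm1,\pm1)$, a power of $\det(\partial_x)$ and a power of $\det(\partial_y)$.
\end{theorem}

\begin{proof}
Covariance under the Euler field makes each coefficient of a covariant operator $D$ smooth and homogeneous, hence polynomial. So $D$ is an invariant of $\mathcal W_{\lambda,\lambda'}\otimes\mathcal W_{\mu,\mu'}$. Write $D=\sum A_s\otimes A'_s$ with both families linearly independent. The identity
\[
\sum(X\cdot A_s)\otimes A'_s=-\sum A_s\otimes(X\cdot A'_s)
\]
shows that each family spans a finite-dimensional submodule. By Proposition \ref{finite} and Schur's lemma, there is one invariant $D_\bN\in M_\bN\otimes M_\bN$ for each $\bN$ occurring in both factors, and these form a basis. The filtration by total order is stable under $\fg\times\fg$, and the modules $M_\bN\otimes M_\bN$ are irreducible and inequivalent under $\fg\times\fg$. This proves the first assertion and $i)$.

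Take $D_{\min}=D_{(\delta,\dots,\delta)}$. The map $Z\mapsto D_{\min}\circ Z$ is injective and raises the order by the order of $D_{\min}$. By $i)$, the corresponding steps of the two filtrations have the same finite dimension. This gives $ii)$.

For $iii)$, go from $\lambda$ to $\lambda'$ in $\delta$ steps $\pm1$. In the first case of the definition of $\delta(\lambda,\lambda')$, go instead to $2n/r-\lambda'$ and finish with \eqref{bol}. Do the same for $\mu$. The product of the corresponding operators has order $r(\delta+(a+b)/2)$, so it is a multiple of $D_{\min}$.
\end{proof}

We now recall the source operator. From here on, $\alpha=n/r-\lambda$ and $\beta=n/r-\mu$. By \cite{bck} (by \cite{c1} for matrices), the operator
\[
F=(\det\xi)^{1-\alpha}(\det\eta)^{1-\beta}\circ\det(\partial_\xi-\partial_\eta)\circ(\det\xi)^{\alpha}(\det\eta)^{\beta}
\]
has coefficients polynomial in $\xi,\eta,\alpha,\beta$, and its inverse Fourier transform lies in $\mathcal D(\lambda,\mu;\lambda+1,\mu+1)$. We normalize this transform by letting $D_{\lambda,\mu}$ be the image of $(-1)^rF$ under
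\[
\xi\mapsto\partial_x,\qquad\eta\mapsto\partial_y,\qquad\partial_\xi\mapsto-x,\qquad\partial_\eta\mapsto-y .
\]
On matrix space, the operator of \cite{c1} is $(i/2\pi)^m$ times this one.

Two properties follow from the Leibniz rule. The terms where no derivative falls on the powers show that $D_{\lambda,\mu}$ has order $2r$, with principal symbol
\begin{equation}\label{symb}
\det(x-y)\det\xi\,\det\eta .
\end{equation}
The terms where all derivatives fall on the powers, together with the identity $\det\xi\det\eta\det(\alpha\xi^{-1}-\beta\eta^{-1})=\det(\alpha\eta-\beta\xi)$, show that $D_{\lambda,\mu}$ has degree $r$ in $(\lambda,\mu)$, with leading part
\begin{equation}\label{top}
\det(\lambda\partial_y-\mu\partial_x).
\end{equation}

Let now $V=\Mat(m,\mathbb R)$. To a function $f$ on $V\times V$ attach
\[
\widetilde f\begin{pmatrix}x_1&y_1\\x_2&y_2\end{pmatrix}=(\det x_2)^{-\lambda}(\det y_2)^{-\mu}f(x_1x_2^{-1},y_1y_2^{-1}),
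\]
defined for $x_2,y_2$ near the identity. Let $\Omega$ be Cayley's operator $\det(\partial/\partial z_{ij})$ on $2m\times2m$ matrices. Define $\omega_{\lambda,\mu}f(x,y)$ as the value of $\Omega\widetilde f$ at $x_1=x$, $y_1=y$, $x_2=y_2=\mathbf 1$. Since $\Omega$ commutes with left translations by $G$ and is multiplied by the determinant under right translations, $\omega_{\lambda,\mu}\in\mathcal D(\lambda,\mu;\lambda+1,\mu+1)$.

\begin{theorem}\label{thmOmega}
For every $V$ and all $\lambda,\mu$, the operators of order at most $2r$ in $\mathcal D(\lambda,\mu;\lambda+1,\mu+1)$ are the multiples of $D_{\lambda,\mu}$. On matrix space, $D_{\lambda,\mu}=\omega_{\lambda,\mu}$.
\end{theorem}

\begin{proof}
For $a=b=1$ we always have $\delta=1$, so the first claim is Theorem \ref{thmD} $ii)$. At $x_2=\mathbf 1$ we have $d(x_1x_2^{-1})=dx_1-x\,dx_2$. With the entrywise pairing, the principal symbol of $\omega_{\lambda,\mu}$ is therefore
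\[
\det\begin{pmatrix}\xi&\eta\\-x^t\xi&-y^t\eta\end{pmatrix}=\det(x-y)\det\xi\,\det\eta ,
\]
which is \eqref{symb}.
\end{proof}

\section{The family $B_{\lambda,\mu;k}$ and its derivatives}

By Lemma \ref{dual} and (A), a nonzero bi-differential operator covariant for $(\pi_\lambda\otimes\pi_\mu,\pi_\nu)$ requires $\nu=\lambda+\mu+2k$ with $k\in\mathbb N$. Fix $k$. In this section all boxes and partitions lie in the rectangle $(k^r)$. For $\square=(i,j)$ put $\square^\vee=(r+1-i,k+1-j)$, and let $\kappa^\vee=\{\square^\vee:\square\notin\kappa\}$. Put
\[
u(\square)=\lambda+c(\square),\qquad v(\square)=\mu+c(\square^\vee).
\]
By (A) we may write $\det(\xi+\eta)^k=\sum_\kappa C_\kappa(\xi,\eta)$ with $C_\kappa\in\cP_\kappa\otimes\cP_{\kappa^\vee}$.

\begin{proposition}\label{rec}
The $C_\kappa$ are nonzero. The operators covariant for $(\pi_\lambda\otimes\pi_\mu,\pi_{\lambda+\mu+2k})$ are the operators $\res\circ\sum t_\kappa C_\kappa(\partial_x,\partial_y)$ such that
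\begin{equation}\label{system}
u(\square)\,t_{\kappa+\square}+v(\square)\,t_\kappa=0\qquad\text{whenever }\kappa\subset\kappa+\square\subset(k^r).
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi_0(f)=\det(\partial)^kf(0)$. By (B), the form $\phi_0(fg)$ is nonzero on $\cP_\kappa\times\cP$, hence by (A) on $\cP_\kappa\times\cP_{\kappa^\vee}$. So $C_\kappa\neq0$, and the $\fg_0$-maps $\phi:\cP\otimes\cP\to\mathbb C_{\lambda+\mu+2k}$ are given by $\phi(f\otimes g)=t_\kappa\phi_0(fg)$ for $f\in\cP_\kappa$, with arbitrary $t_\kappa$.

By Proposition \ref{K}, for $f\in\cP_\kappa$ and $g\in\cP_{(\kappa+\square)^\vee}$,
\[
\phi(K^\lambda_wf\otimes g+f\otimes K^\mu_wg)=\big(u(\square)t_{\kappa+\square}+v(\square)t_\kappa\big)\,\phi_0(\ell_wfg).
\]
For all other pairs of types the left-hand side is zero. By (B), $\phi_0(\ell_wfg)$ does not vanish identically. Apply Lemma \ref{dual}.
\end{proof}

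\begin{proposition}\label{closed}
We have $B_{\lambda,\mu;k}=\res\circ\sum_\kappa\Phi_\kappa\,C_\kappa(\partial_x,\partial_y)$, where
\[
\Phi_\kappa(\lambda,\mu)=(-1)^{|\kappa|}\prod_{\square\notin\kappa}u(\square)\prod_{\square\in\kappa}v(\square).
\]
\end{proposition}

\begin{proof}
The $\Phi_\kappa$ solve \eqref{system}, and generically the solution is unique up to a scalar. So the two sides differ by a rational factor in $(\lambda,\mu)$. This factor is a polynomial, because $\Phi_\emptyset$ depends only on $\lambda$ and $\Phi_{(k^r)}$ only on $\mu$. By \eqref{top}, both sides have degree $rk$ with leading part $\res\circ\det(\lambda\partial_y-\mu\partial_x)^k$. Hence the factor is $1$.
\end{proof}

Put $\gamma=\lambda+\mu+2k-n/r$, so that $\alpha+\beta+\gamma=2k+n/r$. For $z\in\mathbb C$, let $e(z)$ be the least $i\in\mathbb N$ such that $z-i\theta$ is an integer $\le k$, and let $e(z)=\infty$ if there is none. Let $\varepsilon=1$ if $d$ is even and $\varepsilon=2$ if $d$ is odd. Define
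\begin{equation}\label{N}
N=\max\Big(0,\Big\lceil\frac{r-e(\alpha)-e(\beta)-e(\gamma)}{\varepsilon}\Big\rceil\Big).
\end{equation}

\begin{theorem}\label{thmB}
For all $\lambda,\mu\in\mathbb C$, the space of bi-differential operators covariant for $(\pi_\lambda\otimes\pi_\mu,\pi_{\lambda+\mu+2k})$ has dimension $N+1$. The family $B_{\lambda,\mu;k}$ vanishes to order exactly $N$ at $(\lambda,\mu)$, and the operators
\[
\partial_\lambda^p\,\partial_\mu^q\,B_{\lambda,\mu;k},\qquad p+q=N,
\]
form a basis of this space.
\end{theorem}

\begin{proof}
Order the boxes componentwise. The zeros of $u$ lie on the line $j=\alpha-\theta(r-i)$, and those of $v$ on the line $j=k+1-\beta+\theta(i-1)$. So they form chains $a_1>a_2>\cdots$ and $b_1<b_2<\cdots$, possibly empty. The box $a_s$ is in row $r-e(\alpha)-\varepsilon(s-1)$, and $b_t$ is in row $1+e(\beta)+\varepsilon(t-1)$.

If the row of $a_s$ minus that of $b_t$ is $\Delta$, then the difference of their columns is $k-\gamma+\theta\Delta$. Hence $b_t\le a_s$ if and only if $\Delta\ge e(\gamma)$. In other words,
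\begin{equation}\label{key}
b_t\le a_s\iff s+t\le N+1 .
\end{equation}
For $s,t\le N$ the same formulas define lattice points with $(1,1)\le b_1\le a_s\le(r,k)$ and $(1,1)\le b_t\le a_1\le(r,k)$. So both chains have at least $N$ elements.

Let $\Gamma_{p,q}$ be the set of $\kappa$ which omit exactly $p$ of the $a_s$ and contain exactly $q$ of the $b_t$. It is empty or an interval for inclusion. For $\kappa\in\Gamma_{p,q}$, the coefficient $\Phi_\kappa$ is the product of a polynomial in $\lambda$ vanishing to order exactly $p$ and a polynomial in $\mu$ vanishing to order exactly $q$.

If $\kappa\in\Gamma_{p,q}$ and $p<N$, then $\kappa$ contains $a_{p+1}$, hence $b_{N-p}$. Thus $\Gamma_{p,q}$ is empty for $p+q<N$. For $p+q=N$, consider the smallest diagram containing $a_{p+1}$ and $b_q$, omitting either box if it does not exist. By \eqref{key} it does not contain $b_{q+1}$. Nor does it contain $a_p$, since $b_{q+1}\le a_p$ when $p\ge1$. So this diagram lies in $\Gamma_{p,q}$.

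Hence $\Phi$ vanishes to order exactly $N$. Differentiating \eqref{system} $N$ times shows that $\partial_\lambda^p\partial_\mu^q\Phi$ is a solution when $p+q=N$. Its support is $\Gamma_{p,q}$, so these $N+1$ solutions are independent.

Conversely, let $(t_\kappa)$ be a solution. Inside $\Gamma_{p,q}$, any two diagrams are joined by adding and removing boxes at which neither $u$ nor $v$ vanishes. So the restriction of the solution to $\Gamma_{p,q}$ is determined by any one of its values. It remains to prove that this restriction is zero when $p+q>N$.

The sum $u+v$ is constant. If it is zero, the two chains coincide, they have $N$ elements by \eqref{key}, and $p+q=N$ for every $\kappa$. Otherwise $u$ and $v$ have no common zero. Take $\kappa\in\Gamma_{p,q}$ with $p+q>N$.

If $p\ge1$, add to $\kappa$ all boxes $<a_p$. By \eqref{key} the new diagram $\kappa'$ is still in $\Gamma_{p,q}$. The box $a_p$ can be added to it, and \eqref{system} gives $t_{\kappa'}=0$. If $p=0$, remove from $\kappa$ all boxes $>b_q$. By \eqref{key} the new diagram $\kappa'$ is still in $\Gamma_{0,q}$. The box $b_q$ can be removed from it, and again $t_{\kappa'}=0$.
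\end{proof}

\section{Vector-valued operators on matrix space}

Let $V=\Mat(m,\mathbb R)$. Then $\cP=\Sym(E\otimes E')$ with $\dim E=\dim E'=m$, and $\cP_\kappa=S_\kappa E\otimes S_\kappa E'$, where $S_\kappa$ is the Schur functor. By Lemma \ref{dual}, the only possible irreducible targets are
\[
W_{\kappa,\tau}=S_\kappa E\otimes S_\tau E'\otimes\mathbb C_{\lambda+\mu},\qquad|\kappa|=|\tau| ,
\]
where $\kappa$ and $\tau$ have at most $m$ rows.

The \emph{profile} of a partition is the function
\[
h_\kappa(c)=|c|+2\,\#\{\square\in\kappa:c(\square)=c\},\qquad c\in\mathbb Z .
\]
Profiles are exactly the functions with slope $\pm1$ on each unit interval which equal $|c|$ for large $|c|$. Inclusion of diagrams corresponds to inequality of profiles.

Suppose $\lambda,\mu\in\mathbb Z$, and put
\[
c^*=-\lambda-\mu-c,\qquad\Sigma_\kappa(c)=h_\kappa(c)+h_\kappa(c^*).
\]
In this section $(a,b)$ runs over $(|\lambda|+2\mathbb N)\times(|\mu|+2\mathbb N)$, ordered componentwise. Let
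\[
J(a,b)=\big\{c\in\mathbb Z:|c-c^*|\ge\max(|a-b|,|\lambda-\mu|)\big\}.
\]
The pair $(a,b)$ is \emph{$\kappa$-admissible} if
\[
a\le h_\kappa(-\lambda),\qquad b\le h_\kappa(-\mu),\qquad a+b\le\Sigma_\kappa\ \text{ on }J(a,b).
\]
It \emph{links $\kappa$ to $\tau$} if $\Sigma_\kappa=\Sigma_\tau$ and the following holds: whenever $h_\kappa$ and $h_\tau$ have different slopes on a unit interval, both ends of that interval lie in $J(a,b)$ and $\Sigma_\kappa=a+b$ at both. Every pair links $\kappa$ to itself.

\begin{theorem}\label{thmV}
Consider the space of bi-differential operators covariant for $(\pi_\lambda\otimes\pi_\mu,\pi_{W_{\kappa,\tau}})$.
\smallskip

$i)$ If $\lambda$ or $\mu$ is not an integer, its dimension is $1$ for $\kappa=\tau$ and $0$ otherwise.
\smallskip

$ii)$ If $\lambda,\mu\in\mathbb Z$, its dimension is the number of maximal $\kappa$-admissible pairs which link $\kappa$ to $\tau$. In particular it is at most $m+1$.
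\end{theorem}

The proof occupies the rest of the section. We first reduce it to commutative algebra.

Let $(\lambda)'_\kappa$ be the product $(\lambda)_\kappa$ with its zero factors omitted. Rescale $\cP_\kappa$ by $(\lambda)'_\kappa$ in the first factor of $\cP\otimes\cP$, and by $(-1)^{|\kappa|}(\mu)'_\kappa$ in the second. By Proposition \ref{K}, the operator $K^\lambda_w$ becomes multiplication by $\ell_w$, with the components which add a box of content $-\lambda$ deleted. The same holds for $-K^\mu_w$. If $\lambda$ or $\mu$ is not an integer, one of the two factors becomes the free module $\cP$. Then $\mathcal Q\simeq\cP\otimes\mathbb C_{\lambda+\mu}$, which is $i)$.

Assume from now on that $\lambda,\mu\in\mathbb Z$. Let $I_a$ be the sum of the $\cP_\kappa$ with $h_\kappa(-\lambda)\ge a$, and $I'_b$ the sum of those with $h_\kappa(-\mu)\ge b$. Up to the character $\mathbb C_{\lambda+\mu}$, the rescaling gives
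\begin{equation}\label{Q}
\mathcal Q\simeq\bigoplus_{a,b}\,(I_a/I_{a+2})\otimes_{\cP}(I'_b/I'_{b+2}).
\end{equation}
These modules are polynomial functors of $E$ and $E'$. So, in computing multiplicities, we may take $\dim E=\dim E'$ as large as we like.

Fix $(a,b)$. Let $\rho$ be the rectangle with $i=(a+\lambda)/2$ rows and $j=(a-\lambda)/2$ columns. Let $\sigma$ be the rectangle with $i'=(b+\mu)/2$ rows and $j'=(b-\mu)/2$ columns. Either may be empty. By (B), the ideals $I_a$ and $I'_b$ are generated by $\cP_\rho$ and $\cP_\sigma$. Put
\[
c_0=\max(j,j')-\min(i,i'),\qquad c_1=j+j' .
\]
Then $c_0-c_0^*=\max(|a-b|,|\lambda-\mu|)$ and $c_1-c_1^*=a+b$. We call $[c_0,c_1]$ and $[c_1^*,c_0^*]$ the \emph{bands}.

The product of two rectangular Schur functors is multiplicity free (see \cite{ok}, \cite{d}):
\[
S_\rho\otimes S_\sigma=\bigoplus_{\eta\subset\rho\cap\sigma}S_{\zeta(\eta)} .
\]
Here $\zeta(\eta)$ is obtained from $\rho\cup\sigma$ by adding one box for each $\square=(s,t)\in\rho\cap\sigma$, namely
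\begin{align*}
\square^+&=(s,\ \max(j,j')+t)&&\text{if }\square\in\eta,\\
\square^-&=(i+i'+1-s,\ \min(j,j')+1-t)&&\text{if }\square\notin\eta .
\end{align*}
The contents of $\square^+$ and $\square^-$ are interior to the bands and are exchanged by $*$. In terms of profiles, the set $\mathcal Z$ of the $\zeta(\eta)$ is described by
\begin{equation}\label{Z}
\begin{gathered}
h_\zeta=h_{\rho\cup\sigma}\ \text{ on }[c_0^*,c_0],\qquad\Sigma_\zeta=a+b\ \text{ on the bands},\\
h_\zeta(c)=|c|\ \text{ for }c\ge c_1\text{ and for }c\le c_1^* .
\end{gathered}
\end{equation}

\begin{lemma}\label{adm}
The pair $(a,b)$ is $\kappa$-admissible if and only if $\kappa$ contains an element of $\mathcal Z$. In that case the $\eta$ with $\zeta(\eta)\subset\kappa$ form an interval.
\end{lemma}

\begin{proof}
If $\kappa\supset\zeta\in\mathcal Z$, admissibility follows from \eqref{Z} and the inequality $\Sigma_\kappa(c)\ge|c-c^*|$.

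Conversely, admissibility implies $\kappa\supset\rho\cup\sigma$. Consider the diagrams $\eta^+=\{\square:\square^+\in\kappa\}$ and $\eta^-=\{\square:\square^-\notin\kappa\}$. Then $\zeta(\eta)\subset\kappa$ if and only if $\eta^-\subset\eta\subset\eta^+$. Suppose $\square\in\eta^-\smallsetminus\eta^+$, and choose $\eta$ to which $\square$ can be added. The box $\square^+$ can be added to $\zeta(\eta)$, the box $\square^-$ can be removed from it, and neither is in $\kappa$. So at $c=c(\square^+)$ we get $\Sigma_\kappa(c)\le\Sigma_{\zeta(\eta)}(c)-2<a+b$, a contradiction.
\end{proof}

For $l=|\kappa|-|\rho|-|\sigma|\geq0$, let
\[
U^\kappa=\Hom_{GL(E)}\big(S_\kappa E,\ S_\rho E\otimes S_\sigma E\otimes E^{\otimes l}\big),
\]
and let $U^\kappa=0$ if $l<0$. By Lemma \ref{adm}, $U^\kappa\ne0$ exactly when $(a,b)$ is $\kappa$-admissible.

Let $s_1,\dots,s_{l-1}$ be the adjacent transpositions of $E^{\otimes l}$. Let $\mathsf x$ (resp.\ $\mathsf y$) be the operator $\sum e_{pq}\otimes e_{qp}$, built from the matrix units of $\mathfrak{gl}(E)$ and acting on $S_\rho E$ (resp.\ $S_\sigma E$) and the first copy of $E$. On $S_{\rho+\square}E\subset S_\rho E\otimes E$, the operator $\mathsf x$ is the scalar $c(\square)$. Let $\mathcal H$ be the algebra generated by the $s_t$, $\mathsf x$ and $\mathsf y$; it is $\mathbb C$ if $l=0$.

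The seminormal form in the next proof is due to Daugherty \cite{d}. We derive it again because we need to know exactly when two of the modules are isomorphic.

\begin{proposition}\label{U}
Let $(a,b)$ be $\kappa$-admissible. Then $U^\kappa$ is an irreducible $\mathcal H$-module. For $|\tau|=|\kappa|$, we have $U^\tau\simeq U^\kappa$ if and only if $(a,b)$ links $\kappa$ to $\tau$.
\end{proposition}

\begin{proof}
The space $U^\kappa$ has a basis $v_T$ indexed by the chains $T=(\zeta^0\subset\dots\subset\zeta^l=\kappa)$ which start in $\mathcal Z$ and add one box at each step. The \emph{word} $(c^1,\dots,c^l)$ of $T$ lists the contents of the added boxes. Given $\kappa$, it determines $T$. The elements $\mathsf z_1=\mathsf x+\mathsf y$ and $\mathsf z_{t+1}=s_t\mathsf z_ts_t+s_t$ satisfy $\mathsf z_tv_T=c^tv_T$.

Choose the embeddings $S_{\zeta+\square}E\to S_\zeta E\otimes E$ according to Young's orthogonal form \cite{ov}. Then
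\[
s_tv_T=g^{-1}v_T+\sqrt{1-g^{-2}}\;v_{s_tT},\qquad g=c^{t+1}-c^t .
\]
The operator $\mathsf x$ changes only $\zeta^0$, and its coefficients do not depend on $\zeta^2,\dots,\zeta^l$. If $c^1$ is interior to a band, then $\zeta^1=\zeta(\eta)\cup\zeta(\eta+\square)$ for some $\eta$ and $\square$, and $\zeta^1$ contains exactly these two elements of $\mathcal Z$. In that case $\mathsf x$ has a $2\times2$ block, whose two words differ by $c^1\leftrightarrow(c^1)^*$. Otherwise $v_T$ is an eigenvector of $\mathsf x$.
\smallskip

\emph{Step 1: the coefficients of $\mathsf x$ can be made to depend only on $c^1$.} Put $X=\mathsf x+\lambda/2$, $Y=\mathsf y+\mu/2$ and $Z=X+Y$. The eigenvalue of $Z$ on $v_T$ is $(c^1-(c^1)^*)/2$. As $\rho$ and $\sigma$ are rectangles, $X^2=a^2/4$ and $Y^2=b^2/4$. Hence
\[
XZ+ZX=Z^2+(a^2-b^2)/4 .
\]
This determines the diagonal coefficient of $X$ unless $c^1=(c^1)^*$.

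If $c^1=(c^1)^*$, the relation gives $a=b$, so that $c^1=j'-i=j-i'$. If a rectangle is empty, then $\mathsf x$ or $\mathsf y$ is zero and there is nothing to prove. Otherwise assume $j'\le j$, the other case being symmetric. For $\rho'$ with at most $i$ rows, no constituent of $S_{\rho'}\otimes S_\sigma$ contains the box $(i+1,j'+1)$. Since $(i,j')\in\zeta^0$, the first box added is $(i+1,j'+1)$. For the same reason $\mathsf x$ cannot have the eigenvalue $j$ on $v_T$. So its eigenvalue is $-i$, whatever $T$ is.

In a $2\times2$ block, the equation $X^2=a^2/4$ determines the product of the off-diagonal coefficients. Neither of them is zero. Otherwise a basis vector would be a common eigenvector of $X$ and $Y$, whereas $|a-b|<|c^1-(c^1)^*|<a+b$.

Let $g(\eta,\square)$ be the coefficient which leads from $\zeta(\eta)$ to $\zeta(\eta+\square)$. Suppose two distinct boxes $\square_1,\square_2$ can both be added to $\eta$, and let $c,c'$ be the contents of $\square_1^+,\square_2^+$. Take $l=2$. In the identity $[\mathsf x,\,s_1\mathsf xs_1+s_1]=0$, consider the coefficient leading from the word $(c,c')$ over $\zeta(\eta)$ to the word $(c^*,c'^*)$. Only $\mathsf xs_1\mathsf xs_1$ and $s_1\mathsf xs_1\mathsf x$ contribute, each by a single term. Both terms contain the factor
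\[
\sqrt{1-(c-c')^{-2}}\ \sqrt{1-(c-c'^*)^{-2}},
\]
which is nonzero because $|c-c'|\ge2$ and $c-c'^*\ge2$. Cancelling it gives
\[
g(\eta,\square_1)\,g(\eta+\square_1,\square_2)=g(\eta,\square_2)\,g(\eta+\square_2,\square_1).
\]
So the product of the $g$'s along a chain from $\emptyset$ to $\eta$ depends only on $\eta$. Rescaling the embeddings of the $S_{\zeta(\eta)}E$, we may assume that every $g(\eta,\square)$ is $1$. This completes Step 1.
\smallskip

\emph{Step 2: irreducibility.} The $\mathsf z_t$ separate the basis vectors, so a submodule is spanned by some of them. The $s_t$ connect all chains with the same $\zeta^0$. The operator $\mathsf x$ connects $\zeta(\eta)$ and $\zeta(\eta+\square)$, in both directions, whenever both lie in $\kappa$. By Lemma \ref{adm} these moves connect all the chains.
\smallskip

\emph{Step 3: linked partitions give isomorphic modules.} Let $f=h_\tau-h_\kappa$. It takes even values, and $f(c^*)=-f(c)$. So it cannot jump on a unit interval with $c+1=c^*$. Beyond the bands we have $\Sigma_\kappa>a+b$. Thus $f$ jumps only on intervals inside the bands at whose ends $\Sigma_\kappa=a+b$. In particular $f$ vanishes outside the interiors of the bands.

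By \eqref{Z}, at the ends of these intervals every partition in a chain $T$ has the same profile as $\kappa$. Adding $f$ to the profiles therefore turns $T$ into a chain ending at $\tau$, with the same word. By \eqref{Z} the new chain starts in $\mathcal Z$. By symmetry this is a bijection of chains, and by Step 1 it is an isomorphism of modules.
\smallskip

\emph{Step 4: the converse.} If $U^\kappa\simeq U^\tau$, there are chains from some $\zeta$ to $\kappa$ and from some $\zeta'$ to $\tau$ with the same word. Then $h_\kappa-h_\zeta=h_\tau-h_{\zeta'}$, and \eqref{Z} gives $\Sigma_\kappa=\Sigma_\tau$.

Suppose $h_\kappa$ and $h_\tau$ have different slopes on $[c,c+1]$. So do $h_\zeta$ and $h_{\zeta'}$, hence the interval lies in a band. Neither $c$ nor $c+1$ occurs in the word. Indeed, the last such letter would determine the final slope: it is $-1$ after a letter $c$, and $+1$ after a letter $c+1$. Since $\Sigma_\kappa=\Sigma_\tau$, the same argument applies to the mirror interval. Hence $\Sigma_\kappa=\Sigma_\zeta=a+b$ at $c$ and at $c+1$.
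\end{proof}

\begin{proposition}\label{tensor}
The multiplicity of $S_\kappa E\otimes S_\tau E'$ in $I_a\otimes_\cP I'_b$ is $1$ if $(a,b)$ is $\kappa$-admissible and links $\kappa$ to $\tau$. Otherwise it is $0$.
\end{proposition}

\begin{proof}
Let $\widetilde I_\rho$ be the quotient of the free module $\cP_\rho\otimes\cP$ by the submodule generated by the image of $\mathsf x_E-\mathsf x_{E'}$ in $\cP_\rho\otimes\cP_{(1)}$. Define $\widetilde I_\sigma$ in the same way. In degree $|\rho|+|\sigma|+l$, the module $\widetilde I_\rho\otimes_\cP\widetilde I_\sigma$ is the quotient of
\[
(S_\rho E\otimes S_\sigma E\otimes E^{\otimes l})\otimes(S_\rho E'\otimes S_\sigma E'\otimes E'^{\otimes l})
\]
by the images of $g_E-g_{E'}$, where $g$ runs over $s_t,\mathsf x,\mathsf y$. So the multiplicity of $S_\kappa E\otimes S_\tau E'$ is the dimension of the space of bilinear forms on $U^\kappa\times U^\tau$ with $(gv,v')=(v,gv')$ for these $g$. The generators are real and symmetric for the natural Euclidean structure. Hence this dimension equals $\dim\Hom_{\mathcal H}(U^\kappa,U^\tau)$.

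Apply this first with $\sigma$ empty. The $U^\kappa$ with $\kappa\supset\rho$ are irreducible, and they are inequivalent because a word then determines $\kappa$. So $\widetilde I_\rho\simeq\bigoplus_{\kappa\supset\rho}\cP_\kappa$. The image of $\mathsf x_E-\mathsf x_{E'}$ consists of the types $S_{\rho+\square}E\otimes S_{\rho+\square'}E'$ with $\square\ne\square'$, which do not occur in $\cP$. Therefore multiplication induces a surjection $\widetilde I_\rho\to I_a$, and it must be an isomorphism. Likewise $\widetilde I_\sigma\simeq I'_b$. Proposition \ref{U} now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmV} $ii)$]
The summand $(a,b)$ of \eqref{Q} is the quotient of $I_a\otimes_\cP I'_b$ by the images of $I_{a+2}\otimes_\cP I'_b$ and $I_a\otimes_\cP I'_{b+2}$.

Identify $E'$ with $E^*$. Then $\cP_\zeta$ contains the character $\chi_\zeta$ of $S_\zeta E$, and $\chi_\rho\chi_\sigma=\sum_{\zeta\in\mathcal Z}\chi_\zeta$. By (B), Lemma \ref{adm} and Proposition \ref{tensor}, it follows that $\cP_\kappa\subset I_aI'_b$ if and only if $(a,b)$ is $\kappa$-admissible. In particular, a pair smaller than an admissible pair is admissible. Moreover, the unique copy of $\cP_\kappa$ in $I_a\otimes_\cP I'_b$ is mapped injectively into $\cP$ by multiplication.

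This copy therefore survives in the quotient exactly when neither $(a+2,b)$ nor $(a,b+2)$ is admissible, that is, when $(a,b)$ is maximal. This settles the case $\kappa=\tau$.

Let $\kappa\ne\tau$, and let $(a,b)$ be admissible and link them. There is an interval $[c,c+1]$ with $c\ge c_0$ and $\Sigma_\kappa(c+1)=a+b$. As $c+1$ belongs to both $J(a+2,b)$ and $J(a,b+2)$, neither of these two pairs is admissible. So $(a,b)$ is maximal, and the copy of $S_\kappa E\otimes S_\tau E'$ survives.

Finally, distinct maximal pairs have distinct values of $a$, and $|\lambda|\le a\le h_\kappa(-\lambda)\le|\lambda|+2m$. So there are at most $m+1$ of them.
\end{proof}

\section{Special cases and some open problems}

On matrix space, $e(z)=\max(0,z-k)$ for integer $z$, and \eqref{N} becomes the formula of the Introduction. For $m=1$ this is the result of \cite[Section 9]{kp2}. For $\lambda=\mu=0$ and $k=m$ the dimension is $m+1$, so the bound in Theorem \ref{thmV} is sharp. For a general $V$, the largest dimension in Theorem \ref{thmB} is $r+1$ when $d$ is even and $\lceil r/2\rceil+1$ when $d$ is odd.

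For $\kappa=\tau$, the proof of Theorem \ref{thmV} gives the operators explicitly. The one attached to a maximal pair $(a,b)$ corresponds, under Lemma \ref{dual}, to
\[
f\otimes g\longmapsto\frac{(-1)^{|\kappa''|}}{(\lambda)'_{\kappa'}\,(\mu)'_{\kappa''}}\,(fg)_\kappa\qquad(f\in\cP_{\kappa'},\ g\in\cP_{\kappa''})
\]
when $h_{\kappa'}(-\lambda)=a$ and $h_{\kappa''}(-\mu)=b$, and to zero on the other components.

The operators with $\kappa\ne\tau$ exist only for integer parameters, so they belong to no continuous family. The simplest is a component of $df\wedge dg$, with $\lambda=\mu=0$, $\kappa=(2)$ and $\tau=(1,1)$. For $m\ge3$, an example of order five is given by $\lambda=-1$, $\mu=1$, $\kappa=(3,2)$, $\tau=(2,2,1)$ and $(a,b)=(3,3)$.

If $V$ is a simple complex Jordan algebra regarded as real, the Weyl algebra and the module $\mathcal Q$ are tensor products of a holomorphic and an antiholomorphic copy. So are the spaces of covariant operators. Theorems \ref{thmD} and \ref{thmB} therefore give the classification for every simple real Jordan algebra.

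Two questions are not settled here. The first is the analogue of Theorem \ref{thmV} for the other Jordan algebras. The reduction to tensor products of modules over $\cP$ still applies, but the Schur--Weyl argument is specific to matrices. The second is the classification, at singular parameters, of all continuous intertwining operators from $\pi_\lambda\otimes\pi_\mu$ to $\pi_\nu$, including those which are not differential.

\end{document}
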